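\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\newcommand{\BBB}{\mathrm{(BBB)}}
\newcommand{\BAA}{\mathrm{(BAA)}}
\newcommand{\Car}{\mathrm{Car}}
\newcommand{\CCar}{\mathbf{Car}}
\newcommand{\Uni}{\mathrm{Uni}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ll}{\mathcal{L}}
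\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Xv}{\overline{X}_v}

\title[The dual of the Cartan brane]{\bf The support of the dual of the Cartan brane via a pointwise computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Franco and Pe\'on-Nieto that the fibrewise Fourier--Mukai transform of the Cartan $\BBB$-brane has the unipotent Lagrangian as its support. Both sides are tested at a single line bundle on the spectral curve, using only textbook facts about abelian varieties and the factorization of one polynomial. The argument never looks at the singularities of the spectral curve, so it extends from nodal curves to all totally reducible ones.
\end{abstract}

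\maketitle

\tableofcontents

\section{Introduction}

\subsection{Brief description}

In this paper we revisit a pair of branes on the moduli space $\M_n$ of Higgs bundles over a curve $X$. To a degree zero line bundle $\Ll$ on $X$, Franco and Pe\'on-Nieto \cite{FP} attach a $\BBB$-brane $\CCar(\Ll)$, supported on direct sums of rank one Higgs bundles, and a Lagrangian $\Uni(\Ll)$, made of Higgs bundles having an invariant flag with prescribed graded pieces. Their main theorem says that an integral functor $\Phi^\Car$ takes the first to a complex whose support is the second. We prove it by showing that a line bundle on the spectral curve lies in either set exactly when it restricts to a fixed twist $\hat\Ll$ of $\Ll$ on every component.

\subsection{Mathematical background and motivation}

The fibres of the Hitchin map \cite{Hi} are moduli spaces of sheaves on spectral curves \cite{BNR}. According to Kapustin and Witten \cite{KW}, Fourier--Mukai transform along these fibres should exchange $\BBB$-branes and $\BAA$-branes. Mukai's equivalence \cite{Muk} was extended to integral planar curves by Arinkin \cite{Ar2}, and to fine compactified Jacobians of reduced planar curves by Melo, Rapagnetta and Viviani \cite{MRV}. See Toda \cite{To} for recent progress over reducible spectral curves.

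The branes of \cite{FP} lie over spectral curves that are unions of $n$ copies of $X$. The proof given there, for nodal curves, goes through the normalization. It compares the kernel of $\Phi^\Car$ with the Poincar\'e bundle of the normalization as families \cite[Lemma 6.2]{FP}. It then uses flatness of the pull-back map between Jacobians to compare the two integral functors, and applies the classical transform \cite[Proposition 6.3]{FP}. The same strategy is followed for integral nodal curves by Franco, Gothen, Oliveira and Pe\'on-Nieto \cite{FGOP}, and is extended to their compactified Jacobians by Franco, Hanson, Horn and Oliveira \cite{FHHO}.

\subsection{Our work}

Let $\V=\Sym^n H^0(X,K)$, and let $\Xv$ be the spectral curve of $v\in\V$. Write $\Jac^\delta(\Xv)$ for the Jacobian of line bundles of degree $(n-1)(g-1)$ on each component, and $\CCar(\Ll)_v$ for the restriction of the Cartan brane to the Hitchin fibre over $v$. We prove the following (Corollary \ref{co main}).

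\begin{theorem*}
For every $v\in\V$,
\[
\supp\left(\Phi^\Car\left(\CCar(\Ll)_v\right)\right)=\Uni(\Ll)\cap\Jac^\delta(\Xv).
\]
\end{theorem*}

For nodal $\Xv$ this is the main theorem of \cite{FP} (Corollary 6.4 there). The choice of multidegree is implicit in that paper, and Remark \ref{rk multidegree} shows that it is necessary. For non-reduced $\Xv$, where \cite{FP} does not define the functor, we define it by the same formula after ordering the summands of the Higgs bundles (see Section \ref{sc Cartan}).

The simplification comes from the fact that a support can be computed one point at a time. At a point $J$, one only has to decide whether a single topologically trivial line bundle on $\Jac^0(X)^n$ is trivial, and writing line bundles on $X$ as divisors settles this. Hence we need neither of the two comparisons above, nor the structure of the Jacobian of a nodal curve, nor the computation of any Fourier--Mukai transform. On the side of $\Uni(\Ll)$, invariant subbundles correspond to divisors of the characteristic polynomial. This gives at once all the invariant flags, their graded pieces and stability, with no stability criterion for sheaves on reducible curves. From \cite{FP} we take only the definitions.

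The ingredients are not new. The vanishing in Lemma \ref{lm support} and its proof are Mumford's \cite[\S 8]{Mum}. Describing a slice of the Poincar\'e bundle by a divisor, and restricting it to the Abel--Jacobi curve, is how Arinkin bounds a support for integral curves in \cite[\S\S 1--2]{Ar1}. Horn and Schwab \cite{HS} use the same pointwise criterion for abelian subvarieties of smooth Hitchin fibres. For nodal curves, the flags of Proposition \ref{pr flags} and their graded pieces were found in \cite[Proposition 3.7]{FP} by means of ideal sheaves of subcurves. Our contribution is to show that these elementary facts suffice for the whole theorem.

\subsection{Structure of the paper}

Section \ref{sc prelim} fixes notation and proves two classical lemmas. Section \ref{sc reducible} lists the invariant flags. Sections \ref{sc Cartan} and \ref{sc Uni} recall the two branes and describe them over $v$. The theorem is proved in Section \ref{sc duality}.

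\section{Preliminaries}\label{sc prelim}

\subsection{Higgs bundles}

Let $X$ be a smooth connected complex projective curve of genus $g\geq2$, with canonical bundle $K$. A Higgs bundle is a vector bundle $E$ with a morphism $\varphi:E\to E\otimes K$. In degree zero, it is stable if every proper non-zero $\varphi$-invariant subbundle has negative degree. We write $\M_n$ for the moduli space of semistable Higgs bundles of rank $n$ and degree zero, and $h$ for the Hitchin map, which records the characteristic polynomial of $\varphi$. Points of schemes are closed points unless otherwise stated.

Fix $x_0\in X$ and $\Ll\in\Jac^0(X)$, and set
\[
d:=(n-1)(g-1),\qquad \delta:=nd,\qquad \hat\Ll:=\Ll(dx_0).
\]

\subsection{Line bundles on the Jacobian}

Let $a:X\to\Jac^0(X)$ be the map $x\mapsto\Oo(x-x_0)$. It induces isomorphisms on $H^1(-,\mathbb Z)$ and $H^1(-,\Oo)$, hence on $\Pic^0$. We denote the inverse group isomorphism by
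\[
\theta:=(a^*)^{-1}:\Pic^0(X)\stackrel{\cong}{\longrightarrow}\Pic^0(\Jac^0(X)).
\]
Let $\Uu$ be the universal line bundle on $X\times\Jac^0(X)$, normalized to be trivial on $\{x_0\}\times\Jac^0(X)$.

If $Y$ is a projective curve and $\Ee$ is an $S$-flat coherent sheaf on $Y\times S$, the determinant of cohomology is the line bundle $\Dd(\Ee):=\det R\mathrm{pr}_{S,*}\Ee$ on $S$. It commutes with base change and is multiplicative in short exact sequences \cite{KM}. We omit pull-backs under projections when they are clear.

\begin{lemma}\label{lm determinant}
For every line bundle $N$ of degree $e$ on $X$,
\[
\Dd(\Uu\otimes N)\otimes\Dd(\Uu)^{-1}\cong\theta\left(N(-ex_0)\right).
\]
\end{lemma}

\begin{proof}
For $p\in X$, let $\Uu_p$ be the restriction of $\Uu$ to $\{p\}\times\Jac^0(X)$. It lies in $\Pic^0$, since $X$ is connected and $\Uu_{x_0}$ is trivial. With $\Delta$ the diagonal, the seesaw principle gives
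\[
(\id\times a)^*\Uu\cong\Oo_{X\times X}\left(\Delta-\{x_0\}\times X-X\times\{x_0\}\right),
\]
as both sides agree on every $X\times\{x\}$ and are trivial on $\{x_0\}\times X$. Restricting to $\{p\}\times X$, we get $\Uu_p\cong\theta(\Oo(p-x_0))$.

The lemma is clear for $N=\Oo_X$. By the exact sequence
\[
0\longrightarrow\Uu\otimes N\longrightarrow\Uu\otimes N(p)\longrightarrow\Uu_p\longrightarrow0,
\]
replacing $N$ by $N(p)$ tensors the left-hand side by $\Uu_p$. It tensors the right-hand side by $\theta(\Oo(p-x_0))$, which is the same bundle. Every $N$ is obtained from $\Oo_X$ by adding and subtracting points, so the result follows.
\end{proof}

The support of a complex is the union of the supports of its cohomology sheaves.

\begin{lemma}\label{lm support}
Let $A$ be an abelian variety, $T$ a scheme locally of finite type over $\CC$, and $\Qq$ a line bundle on $A\times T$. Let $t\in T$ be such that $Q:=\Qq|_{A\times\{t\}}$ lies in $\Pic^0(A)$. Then $t\in\supp(R\mathrm{pr}_{T,*}\Qq)$ if and only if $Q$ is trivial.
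\end{lemma}

\begin{proof}
Near $t$, the direct image is represented by a bounded complex of finite free modules whose fibre at $t$ computes $H^\bullet(A,Q)$ \cite[\S 5]{Mum}. By Nakayama's lemma, such a complex is exact over $\Oo_{T,t}$ if and only if this fibre is exact. So $t$ is in the support if and only if $H^\bullet(A,Q)\neq0$. This holds when $Q$ is trivial.

Suppose that $Q$ is not trivial. Then $H^0(A,Q)=0$, because a non-zero effective divisor is not algebraically equivalent to zero. Let $k>0$ and assume that $H^i(A,Q)=0$ for $i<k$. Since $Q\in\Pic^0(A)$, its pull-back under the addition $m:A\times A\to A$ is $Q\boxtimes Q$ \cite[\S 8]{Mum}. As $m$ has the section $x\mapsto(x,0)$, the map $m^*$ embeds $H^k(A,Q)$ into
\[
H^k(A\times A,Q\boxtimes Q)=\bigoplus_{i+j=k}H^i(A,Q)\otimes H^j(A,Q)=0.
\]
By induction, all the cohomology of $Q$ vanishes.
\end{proof}

\section{Totally reducible spectral curves and invariant flags}\label{sc reducible}

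Let $v\in\V=\Sym^nH^0(X,K)$ be given by $\alpha_1,\dots,\alpha_n$, not necessarily distinct. Let $\lambda$ be the tautological section on the total space of $K$. The spectral curve $\pi:\Xv\to X$ is the zero scheme of $\prod_i(\lambda-\alpha_i)$, and each $\alpha_i$ defines a closed embedding $\alpha_i:X\to\Xv$.

A line bundle $J$ on $\Xv$ gives a rank $n$ Higgs bundle $(E_J,\varphi_J)$, where $E_J=\pi_*J$ and $\varphi_J$ is multiplication by $\lambda$. We put
\[
J_i:=\alpha_i^*J,\qquad
\Jac^\delta(\Xv):=\left\{J\in\Pic(\Xv)\ \middle|\ \deg J_i=d\text{ for all }i\right\}.
\]
The latter is open and closed in the Picard scheme. Since $\pi_*\Oo_{\Xv}\cong\bigoplus_{i=0}^{n-1}K^{-i}$, we have $H^0(\Oo_{\Xv})=\CC$, so there is a universal line bundle $\Uu^0$ on $\Xv\times\Pic(\Xv)$ \cite[\S\S 8.1--8.2]{BLR}. Any choice of it will do.

\begin{proposition}\label{pr flags}
Let $J$ be a line bundle on $\Xv$. Each ordering $(\alpha_1,\dots,\alpha_n)$ of $v$ determines a flag of $\varphi_J$-invariant subbundles $0=E_0\subset E_1\subset\dots\subset E_n=E_J$ with
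\begin{equation}\label{eq graded}
E_i/E_{i-1}\cong J_i\otimes K^{i-n}.
\end{equation}
Every chain of invariant subbundles of $E_J$ is part of one of these flags.
\end{proposition}

\begin{proof}
For $0\leq i\leq n$, set $f_i:=\prod_{k>i}(\lambda-\alpha_k)$, and let $E_i$ be the image of
\[
f_i(\varphi_J):E_J\otimes K^{i-n}\longrightarrow E_J.
\]
Since $\pi$ is finite, $X$ is covered by open sets $\Spec R$ on which $K$ is trivial and over which $J$ is trivial. There, $E_J=R[\lambda]/(f_0)$ and $E_i=(f_i)/(f_0)$. As $f_i$ is monic of degree $n-i$, this is an invariant subbundle of rank $i$. Moreover $f_{i-1}=(\lambda-\alpha_i)f_i$, so multiplication by $f_i$ induces an isomorphism
\[
R[\lambda]/(\lambda-\alpha_i)\stackrel{\cong}{\longrightarrow}(f_i)/(f_{i-1}).
\]
The left-hand side is the quotient $J_i$ of $E_J$. Hence the globally defined map $f_i(\varphi_J)$ induces \eqref{eq graded}.

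A subbundle is determined by its fibre at the generic point of $X$. For an invariant subbundle, this fibre is an ideal of $\CC(X)[\lambda]/(f_0)$, so it is generated by a monic divisor of $f_0$. By unique factorization, any chain of monic divisors of $f_0$ is part of the chain $f_n\mid f_{n-1}\mid\dots\mid f_0$ for some ordering of $v$.
\end{proof}

\section{The $\BBB$-brane of the Cartan subgroup}\label{sc Cartan}

We recall the definition from \cite[\S 4]{FP}. The Cartan locus $\Car\subset\M_n$ consists of the direct sums of $n$ rank one Higgs bundles of degree zero. It is identified with $\Sym^n(\M_1)$, where $\M_1=\Jac^0(X)\times H^0(X,K)$. Let $\check\Ll:=\theta(\Ll)$, the flat line bundle on $\Jac^0(X)$ that restricts to $\Ll$ on $X$. The brane $\CCar(\Ll)$ is $\Car$ with the flat line bundle obtained by descending $\check\Ll^{\boxtimes n}$ to $\Sym^n(\Jac^0(X))$ and pulling back to $\Sym^n(\M_1)$. The connection plays no role below.

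Put $A:=\Jac^0(X)^n$ and fix an ordering of $v$. The map
\begin{equation}\label{eq parametrization}
A\longrightarrow\Car\cap h^{-1}(v),\qquad(L_1,\dots,L_n)\longmapsto\bigoplus_{i=1}^n(L_i,\alpha_i),
\end{equation}
is surjective. If the $\alpha_i$ are distinct, the symmetric group permutes the orderings of $v$ freely, so \eqref{eq parametrization} identifies $A$ with the fibre of $\Sym^n(\M_1)\to\V$ over $v$. This is the identification used in \cite{FP}. If some $\alpha_i$ coincide, \eqref{eq parametrization} is a finite cover, and we still work on $A$.

In both cases, $\CCar(\Ll)_v$ denotes the pull-back of the line bundle of the brane under \eqref{eq parametrization}. The composition of \eqref{eq parametrization} with the projection to $\Sym^n(\Jac^0(X))$ is the quotient map, so
\begin{equation}\label{eq brane}
\CCar(\Ll)_v\cong\theta(\Ll)^{\boxtimes n}.
\end{equation}

The spectral sheaf of $\bigoplus_i(L_i,\alpha_i)$ is $\bigoplus_i\alpha_{i,*}L_i$. These sheaves form the family
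\[
\Uu^\Car:=\bigoplus_{i=1}^n(\alpha_i\times\id_A)_*\,\Uu_i
\]
on $\Xv\times A$, where $\Uu_i$ is the pull-back of $\Uu$ under the $i$-th projection of $A$.

\section{The Lagrangian of the unipotent radical}\label{sc Uni}

A reduction of a Higgs bundle to the Borel subgroup is an invariant full flag. In these terms, the subvariety $\Uni(\Ll)\subset\M_n$ of \cite[\S 5]{FP} consists of the Higgs bundles admitting an invariant full flag with
\begin{equation}\label{eq Uni}
E_i/E_{i-1}\cong\hat\Ll\otimes K^{i-n},\qquad i=1,\dots,n.
\end{equation}

\begin{proposition}\label{pr Uni}
For every $J\in\Jac^\delta(\Xv)$, the Higgs bundle $(E_J,\varphi_J)$ is stable of degree zero. It lies in $\Uni(\Ll)$ if and only if $J_i\cong\hat\Ll$ for all $i$.
\end{proposition}

\begin{proof}
By Proposition \ref{pr flags}, an invariant subbundle of rank $r$ has degree
\[
\sum_{i=1}^r\big(d-(n-i)(2g-2)\big)=-r(n-r)(g-1).
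\]
This is zero for $r=n$ and negative for $0<r<n$. So $(E_J,\varphi_J)$ is stable, and it is the only Higgs bundle representing its point of $\M_n$. By the same proposition, its invariant full flags are exactly those given by orderings of $v$. Comparing \eqref{eq graded} with \eqref{eq Uni} gives the second statement.
\end{proof}

In particular, $\Jac^\delta(\Xv)$ is a subset of $h^{-1}(v)$, so its intersection with $\Uni(\Ll)$ makes sense.

\section{Duality}\label{sc duality}

Following \cite[\S 6]{FP}, consider the line bundle
\begin{equation}\label{eq kernel}
\Pp^\Car:=\Dd(\Uu^\Car\otimes\Uu^0)^{-1}\otimes\Dd(\Uu^0)\otimes\Dd(\Uu^\Car)
\end{equation}
on $A\times\Pic(\Xv)$, where the determinants are taken along $\Xv$. Restricted to $A\times\Jac^\delta(\Xv)$, whose projections we call $\pi_1$ and $\pi_2$, it defines the functor
\[
\Phi^\Car:D^b(A)\longrightarrow D^b(\Jac^\delta(\Xv)),\qquad
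\Ee^\bullet\longmapsto R\pi_{2,*}\left(\pi_1^*\Ee^\bullet\otimes\Pp^\Car\right).
\]

\begin{proposition}\label{pr slice}
Let $J$ be a line bundle on $\Xv$ and let $d_i:=\deg J_i$. Then
\begin{equation}\label{eq slice}
\CCar(\Ll)_v\otimes\Pp^\Car|_{A\times\{J\}}\cong
\theta\left(\Ll(d_1x_0)\otimes J_1^{-1}\right)\boxtimes\dots\boxtimes\theta\left(\Ll(d_nx_0)\otimes J_n^{-1}\right).
\end{equation}
\end{proposition}

\begin{proof}
On $A\times\{J\}$, the middle factor of \eqref{eq kernel} is trivial. By the projection formula,
\[
\Uu^\Car\otimes J\cong\bigoplus_i(\alpha_i\times\id_A)_*(\Uu_i\otimes J_i).
\]
Push-forward under a closed embedding does not change cohomology, so $\Pp^\Car|_{A\times\{J\}}$ is the exterior product of the bundles $\Dd(\Uu\otimes J_i)^{-1}\otimes\Dd(\Uu)$. By Lemma \ref{lm determinant}, these are the $\theta(J_i^{-1}(d_ix_0))$. Now tensor with \eqref{eq brane}.
\end{proof}

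We arrive at the theorem stated in the introduction.

\begin{corollary}\label{co main}
For every $v\in\V$,
\[
\supp\left(\Phi^\Car\left(\CCar(\Ll)_v\right)\right)
=\left\{J\ \middle|\ J_i\cong\hat\Ll\text{ for all }i\right\}
=\Uni(\Ll)\cap\Jac^\delta(\Xv).
\]
\end{corollary}

\begin{proof}
Let $J\in\Jac^\delta(\Xv)$, so that $\Ll(d_ix_0)=\hat\Ll$ for all $i$. The bundle \eqref{eq slice} lies in $\Pic^0(A)$. By Lemma \ref{lm support}, $J$ is in the support if and only if this bundle is trivial, that is, if and only if every factor $\theta(\hat\Ll\otimes J_i^{-1})$ is trivial. Since $\theta$ is injective, this gives the first equality. The second is Proposition \ref{pr Uni}.
\end{proof}

We end with two remarks, neither of which is used above.

\begin{remark}\label{rk multidegree}
In \cite{FP}, $\Jac^\delta(\Xv)$ is introduced as the Jacobian of degree $\delta$ line bundles. The proof in \cite[\S 6]{FP} maps it to the line bundles of multidegree $(d,\dots,d)$ on the normalization, so it concerns the component considered here.

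Our argument also computes the support on the other components. By Proposition \ref{pr slice} and Lemma \ref{lm support}, in multidegree $(d_1,\dots,d_n)$ it consists of the $J$ with $J_i\cong\Ll(d_ix_0)$ for all $i$. For reduced $\Xv$ this set is never empty, since the $J_i$ can be prescribed freely using divisors that avoid the singular points. For example, take $n=2$, $g\geq3$, $J_1\cong\Ll(gx_0)$ and $J_2\cong\Ll((g-2)x_0)$. Then $J$ has degree $\delta$ and lies in the support, while Proposition \ref{pr flags} shows that $(E_J,\varphi_J)$ is stable and not in $\Uni(\Ll)$. So the theorem has to be read in multidegree $(d,\dots,d)$.
\end{remark}

\begin{remark}
For reduced $\Xv$, one can recover the complex itself from \eqref{eq slice}, by the base change argument of \cite[Proposition 6.3]{FP}. Indeed, by \eqref{eq slice}, the morphism $t:\Jac^\delta(\Xv)\to\Pic^0(A)$ classifying $\pi_1^*\CCar(\Ll)_v\otimes\Pp^\Car$ is a translate of a surjective homomorphism of complex algebraic groups, hence smooth. The direct image to $\Pic^0(A)$ of the Poincar\'e bundle of $A$ is the skyscraper sheaf of length one at the origin, placed in degree $\dim A=ng$ \cite[\S 13]{Mum}. By flat base change, $\Phi^\Car(\CCar(\Ll)_v)$ is a line bundle on $t^{-1}(0)=\Uni(\Ll)\cap\Jac^\delta(\Xv)$, placed in degree $ng$.
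\end{remark}

\end{document}
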